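\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Rnn}{\mathbb{R}^{\geq 0}}
\newcommand{\Frac}{\mathrm{Frac}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\emptyset}{\varnothing}

\title{Summation in multidimensional asymptotic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the main general theorem of Anscombe, Macpherson,
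Steinhorn and Wolf on multidimensional asymptotic and exact classes (m.a.c.s
and m.e.c.s): the defining condition need only be checked in one variable, it
passes in its weak form to interpretable classes, and it passes in full to
weakly bi-interpretable classes. All of this follows from one lemma on sums of
weights, applied first to the sizes of fibres and then to their reciprocals.
The asymptotic and exact cases are handled together, and the sets of measuring
functions are those of the original theorem.

We also give a direct proof that ultraproducts of m.a.c.s are generalised
measurable, and show that weak m.e.c.s are closed under interpretations
whereas weak m.a.c.s are not.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Chatzidakis, van den Dries and Macintyre \cite{CDM} showed that the members of
a definable family of sets in a finite field have a bounded number of
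approximate sizes, and that the size which occurs depends definably on the
parameters. Macpherson and Steinhorn \cite{MS} and Elwes \cite{Elwes} took this
behaviour as the definition of an \emph{asymptotic class}. Anscombe,
Macpherson, Steinhorn and Wolf \cite{AMSW} then allowed the sizes to be given
by an arbitrary set $R$ of functions of the structure. The resulting classes
are called \emph{$R$-m.a.c.s}, or \emph{$R$-m.e.c.s} when the sizes are exact.

Our purpose is to simplify the proof of Theorem~1 of \cite{AMSW}, on which the
general theory of these classes rests. We prove it in the precise form given in
\cite[Theorems 2.4.1 and 2.5.4]{AMSW}. The terminology is explained in
Section~\ref{sec:macs}.

\begin{thrm}\label{main}
Let $\C$ and $\D$ be classes of finite structures, and let $R$ be a set of
functions $\C\to\Rnn$. The following hold, and also hold with m.e.c.\ in place
of m.a.c.\ throughout.
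\begin{enumerate}[(i)]
\item {\rm (Theorem~\ref{projection}.)} If $\C$ satisfies the $R$-m.a.c.\
condition for all formulas $\phi(x;\bar y)$ with $x$ a single variable, then
$\C$ is an $\langle R\rangle$-m.a.c.
\item {\rm (Theorem~\ref{interp}(i).)} A class $\D$ which is
parameter-interpretable in an $R$-m.a.c.\ $\C$ is a weak $\Frac(R)$-m.a.c.
\item {\rm (Theorem~\ref{interp}(ii).)} A class $\D$ which is weakly
bi-interpretable in an $R$-m.a.c.\ $\C$ is a $\Frac(R)$-m.a.c. In particular,
this applies to bi-interpretable classes.
\item {\rm (Theorem~\ref{interp}(iii).)} A class $\D$ which is
parameter-definable in a weak $R$-m.a.c.\ $\C$ is a weak $R$-m.a.c.
\end{enumerate}
\end{thrm}

The idea is to impose the m.a.c.\ condition on non-negative functions instead
of only on cardinalities. Such functions can be inverted, and they can be
summed over a variable. Now for a surjection $p\colon X\to Y$ of finite sets we
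have
\[
|X|=\sum_{y\in Y}|p^{-1}(y)|
\qquad\text{and}\qquad
|Y|=\sum_{x\in X}\frac{1}{|p^{-1}(p(x))|}.
\]
The first sum gives (i), and the second gives (ii) and (iii). The second sum
runs over all representatives of the elements of $Y$, so the whole calculation
takes place in $\C$ and no partition has to respect the fibres of $p$. We also
express errors multiplicatively, which makes inversion and summation
immediate. These two changes remove most of the proof of
\cite[Theorem 2.5.4]{AMSW}: the expansion by constants, the modification of
partitions to make them invariant, the transversal, the two-case error estimate
with its exchange of little-$o$ terms, and the lemma on vanishing denominators.
What remains of that proof is covered by the lemma which also proves (i).

Multiplicative errors also give a short proof of Theorem~5 of \cite{AMSW}.
There the semiring is built from $R$, and the measure must then be shown to be
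well defined and additive. We take nonstandard cardinality modulo
infinitesimal relative error, for which both properties are automatic.

\begin{thrm}\label{ultra-intro}
{\rm (Theorem~\ref{ultra}.)} Every ultraproduct of a m.a.c.\ is generalised
measurable, and every ultraproduct of a m.e.c.\ is ring-measurable.
\end{thrm}

Several ingredients are not new. Splitting a set according to the sizes of its
fibres goes back in this subject to \cite[Theorem 2.1]{MS} and
\cite[Lemmas 2.2 and 3.7]{Elwes}. It underlies the proofs in \cite{AMSW} and
Wolf's treatment of the exact case \cite[Lemma 2.3.1]{Wolf}, \cite{WolfPhD},
and it is still the count behind our Lemma~\ref{summation}. The two identities
above are folklore. Working with a class of functions closed under summation is
familiar from motivic integration \cite{CL}, and nonstandard cardinality is a
standard tool for pseudofinite structures (see e.g.\ \cite{HW}). The closest
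recent work is that of Mirabi \cite{Mirabi}, who proves transfer theorems for
$N$-dimensional asymptotic classes and quotes \cite{AMSW} for the
multidimensional case. His Lemma~2.4 estimates a sum of weights which are all
close to one monomial, and the sets $\rho_j$ in our proof of
Theorem~\ref{interp} carry the same information as his `profiles'.

The paper is arranged as follows. Section~\ref{sec:macs} contains the
definitions and the entire proof of Theorem~\ref{main}.
Theorem~\ref{ultra-intro} is proved in Section~\ref{sec:measurable}. In
Section~\ref{sec:further} we show that the hypothesis of
Theorem~\ref{main}(ii) can be weakened for exact classes but not for asymptotic
ones. We do not revisit the examples or the stability theory of \cite{AMSW},
and no result of that paper is used in our proofs.

\subsection{Notation and conventions}
Members of $\C$ are $L$-structures, members of $\D$ are $L'$-structures, and
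formulas have no parameters. We write as though the languages were one-sorted;
allowing finitely many sorts changes only the notation. Maps act on tuples
coordinatewise. For $t\in\Rnn$ we put $t^\dagger=1/t$ if $t>0$, and
$0^\dagger=0$.

\section{Multidimensional asymptotic and exact classes}\label{sec:macs}

\subsection{Key definitions}
Let $(\C,\bar y)$ consist of the pairs $(M,\bar b)$ with $M\in\C$ and
$\bar b\in M^{|\bar y|}$. A subset of $(\C,\bar y)$ is
\emph{$\emptyset$-definable} if it has the form
$\{(M,\bar b):M\models\theta(\bar b)\}$ for a formula $\theta$. Functions on
$(\C,\bar y)$ take values in $\Rnn$, and a function on $\C$ is viewed as a
function on $(\C,\bar y)$ which ignores $\bar b$. Given a formula
$\phi(\bar x;\bar y)$ and a function $w$ on $(\C,\bar x\bar y)$, define
functions on $(\C,\bar y)$ by
\[
\#\phi\,(M,\bar b)=|\phi(M^{|\bar x|};\bar b)|,
\qquad
\Big(\sum_{\bar x}w\Big)(M,\bar b)=\sum_{\bar a\in M^{|\bar x|}}w(M,\bar a\bar b).
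\]

For real $\lambda>1$, call $s,t\geq0$ \emph{$\lambda$-close} if
$s\leq\lambda t$ and $t\leq\lambda s$. Let $f,g$ be functions on a subset of
$(\C,\bar y)$. We give the symbol $f\approx g$ two readings, and every argument
in this section is valid for both.
\begin{itemize}
\item \emph{Asymptotic reading}: for each $\lambda>1$ there is $Q$ such that
$f(M,\bar b)$ and $g(M,\bar b)$ are $\lambda$-close whenever $|M|>Q$.
\item \emph{Exact reading}: $f=g$.
\end{itemize}
The first is the condition $|f-g|=o(g)$ of \cite{AMSW}. Indeed,
$(1+\epsilon)$-closeness implies $|f-g|\leq\epsilon g$, and for $\epsilon<1$
this inequality implies $(1-\epsilon)^{-1}$-closeness.

\begin{definition}
Let $A$ be a set of functions $\C\to\Rnn$. A function $f$ on $(\C,\bar y)$ is
\emph{weakly $A$-measured} if $(\C,\bar y)$ has a finite partition such that on
each part $f\approx a$ for some $a\in A$. It is \emph{$A$-measured} if the
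parts can be taken to be $\emptyset$-definable.

The class $\C$ is a \emph{(weak) $R$-m.a.c.}\ if every $\#\phi$ is (weakly)
$R$-measured in the asymptotic reading. The exact reading gives the notion of a
\emph{(weak) $R$-m.e.c.} When $R$ is omitted, any $R$ is allowed.
\end{definition}

Write $A\cdot B$ for the set of non-empty finite sums of products $ab$ with
$a\in A$ and $b\in B$, and put $A^\dagger=\{a^\dagger:a\in A\}$. Let
$\langle R\rangle$ be the closure of $R$ under addition and multiplication,
which is contained in the ring generated by $R$, and let
\[
\Frac(R)=R^\dagger\cdot R .
\]
Thus $\Frac(R)$ consists of the finite sums of fractions of members of $R$. As
in the last clause of \cite[Definition 2.5.1]{AMSW} and in the proof given
there, a fraction has value $0$ wherever its denominator vanishes.

\subsection{Summation Lemma}
The relation $\approx$ obeys the following rules.

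\begin{lemma}\label{rules}
The relation $\approx$ is an equivalence relation, and it holds on a finite
union of sets if it holds on each of them. It is preserved by addition, by
multiplication, by $\dagger$, and by $\sum_{\bar x}$.
\end{lemma}

\begin{proof}
Only the asymptotic reading needs comment. Two $\lambda$-close numbers are both
zero or both positive, so their images under $\dagger$ are $\lambda$-close.
Adding any number of $\lambda$-close pairs gives a $\lambda$-close pair.
Multiplying two such pairs, or chaining them, gives a $\lambda^2$-close pair.
Whenever finitely many thresholds $Q$ are involved, take the largest.
\end{proof}

In particular, if $f$ is $A$-measured then $f^\dagger$ is
$A^\dagger$-measured, by the same partition.

\begin{lemma}[Summation Lemma]\label{summation}
Fix tuples $\bar x,\bar y$, and suppose that $\#\theta$ is $R$-measured for
every formula $\theta(\bar x;\bar y)$. If $w$ is an $A$-measured function on
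$(\C,\bar x\bar y)$, then $\sum_{\bar x}w$ is $(A\cdot R)$-measured.
\end{lemma}

\begin{proof}
There are formulas $\theta_1,\ldots,\theta_k$ partitioning $(\C,\bar x\bar y)$,
and $a_1,\ldots,a_k\in A$, such that
$w\approx\sum_j a_j\mathbf{1}_{\theta_j}$. Summing over $\bar x$ gives
\[
\sum_{\bar x}w\approx\sum_{j=1}^k a_j\,\#\theta_j .
\]
The partitions of $(\C,\bar y)$ for $\#\theta_1,\ldots,\#\theta_k$ have a
finite $\emptyset$-definable common refinement. On each of its parts there are
$r_1,\ldots,r_k\in R$ with $\#\theta_j\approx r_j$, and hence
$\sum_{\bar x}w\approx\sum_j a_jr_j$.
\end{proof}

The one variable criterion follows at once.

\begin{theorem}\label{projection}
If $\#\phi$ is $R$-measured for all $\phi(x;\bar y)$ with $x$ a single
variable, then $\#\phi$ is $\langle R\rangle$-measured for all
$\phi(\bar x;\bar y)$.
\end{theorem}

\begin{proof}
Use induction on the number of counted variables. Given
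$\phi(x\bar x;\bar y)$, let $\psi(\bar x;x\bar y)$ be the same formula with $x$
treated as a parameter. Then $\#\psi$ is $\langle R\rangle$-measured by
induction, and $\#\phi=\sum_x\#\psi$. Apply Lemma~\ref{summation}, noting that
$\langle R\rangle\cdot R\subseteq\langle R\rangle$.
\end{proof}

\subsection{Interpretability and bi-interpretability}
We describe interpretations by their coordinate maps. The class $\D$ is
\emph{parameter-interpretable} in $\C$ if there are an integer $r\geq1$, a
tuple of variables $\bar z$, and for each $N\in\D$ a structure
$\alpha(N)\in\C$, a tuple $\bar c_N\in\alpha(N)^{|\bar z|}$ and a surjection
$p_N$ from a subset of $\alpha(N)^r$ onto $N$, with the following property.
Every $L'$-formula $\phi$ has a \emph{translation}, that is, an $L$-formula
$\phi^*$ which with $\bar c_N$ substituted for $\bar z$ defines
$p_N^{-1}(\phi(N))$ in $\alpha(N)$, for all $N\in\D$. (As usual, it suffices to
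require this for unnested atomic formulas, including equality.) If each $p_N$
is injective, $\D$ is \emph{parameter-definable} in $\C$.

The class $\D$ is \emph{weakly bi-interpretable} in $\C$ if, in addition,
$\bar z$ is empty, each $\alpha(N)$ is interpreted in $N$ by a coordinate map
$q_N$, uniformly and without parameters, and one $L'$-formula defines the graph
of $p_N\circ q_N$ in every $N$. The last clause says that the isomorphism from
$N$ to its copy obtained by composing the two interpretations is uniformly
$\emptyset$-definable. Bi-interpretability requires this of the other composite
too. In \cite{AMSW} the map $\alpha$ is also taken to be injective or
bijective, which we do not need. A function $h$ on $\C$ is identified with the
function $h\circ\alpha$ on $\D$.

\begin{theorem}\label{interp}
The following hold for m.a.c.s, and likewise for m.e.c.s.
\begin{enumerate}[(i)]
\item If $\C$ is an $R$-m.a.c.\ and $\D$ is parameter-interpretable in $\C$,
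then $\D$ is a weak $\Frac(R)$-m.a.c.
\item If moreover $\D$ is weakly bi-interpretable in $\C$, then $\D$ is a
$\Frac(R)$-m.a.c.
\item If $\C$ is a weak $R$-m.a.c.\ and $\D$ is parameter-definable in $\C$,
then $\D$ is a weak $R$-m.a.c.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Fix an $L'$-formula $\phi(\bar x;\bar y)$. Let
$\psi(\bar u';\bar u\bar v\bar z)$ be the translation of
$\bar x'=\bar x\wedge\phi(\bar x;\bar y)$, where $\bar u',\bar u,\bar v$
correspond to $\bar x',\bar x,\bar y$. Define a function on
$(\C,\bar v\bar z)$ by
\[
F=\sum_{\bar u}(\#\psi)^\dagger .
\]
Since $(\#\psi)^\dagger$ is $R^\dagger$-measured, Lemma~\ref{summation} shows
that $F$ is $\Frac(R)$-measured.

Suppose that $p_N(\bar e)=\bar b$, and consider the sum
$F(\alpha(N),\bar e\bar c_N)$. Each $\bar a\in\phi(N^{|\bar x|};\bar b)$ gives
$|p_N^{-1}(\bar a)|$ terms, each equal to $1/|p_N^{-1}(\bar a)|$, and all other
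terms are $0$. Hence
\begin{equation}\label{key}
\#\phi\,(N,\bar b)=F(\alpha(N),\bar e\bar c_N)
\qquad\text{whenever }p_N(\bar e)=\bar b .
\end{equation}

Let $\pi_1,\ldots,\pi_k$ be the partition for $F$, with $F\approx h_j$ on
$\pi_j$, and put
\[
\rho_j=\{(N,\bar b):(\alpha(N),\bar e\bar c_N)\in\pi_j
\text{ for some }\bar e\in p_N^{-1}(\bar b)\}.
\]
These sets cover $(\D,\bar y)$. By \eqref{key} we have $\#\phi\approx h_j$ on
$\rho_j$; in the asymptotic reading a threshold $Q$ for $\C$ gives the
threshold $Q^r$ for $\D$, because $|N|\leq|\alpha(N)|^r$. So the sets
$\rho_j\setminus\bigcup_{i<j}\rho_i$ form the required partition.

(ii) It suffices to show that each $\rho_j$ is $\emptyset$-definable. Let
$\theta_j(\bar v)$ define $\pi_j$. As $q_N$ is surjective,
\[
\{\bar b:(N,\bar b)\in\rho_j\}
=p_N\big(\theta_j(\alpha(N))\big)
=(p_N\circ q_N)\big(q_N^{-1}(\theta_j(\alpha(N)))\big).
\]
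This is the image of a uniformly $\emptyset$-definable set in $N$ under a
uniformly $\emptyset$-definable partial map, so it is uniformly
$\emptyset$-definable.

(iii) Here \eqref{key} holds with $F=\#\phi^*$, which is weakly $R$-measured.
The last paragraph of the proof of (i) applies unchanged.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{remark}
Weak bi-interpretability was used only to make the images under $p_N$ of
uniformly $\emptyset$-definable sets uniformly $\emptyset$-definable. This is,
in substance, the condition of quotient-trace reflection introduced by Mirabi
\cite{Mirabi}, who shows that it is strictly weaker than weak
bi-interpretability.
\end{remark}

\section{Generalised measurable structures}\label{sec:measurable}

\subsection{Measuring semirings}
We recall the notions of \cite[Section 5]{AMSW}. An \emph{ordered semiring} is
a commutative semiring $S$ with $0\neq1$ and no zero divisors, carrying a total
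order in which $0$ is least and both operations are weakly monotone. Two
elements have \emph{equal magnitude} if each is at most a positive integer
multiple of the other. We call $S$ a \emph{measuring semiring} if
\begin{equation}\tag{MS}
x+z<y+z\quad\text{whenever $x<y$ and $y,z$ have equal magnitude.}
\end{equation}

\begin{definition}\label{measurable}
A structure $M$ is \emph{generalised measurable} if there is a map $\mu$ from
its parameter-definable sets to a measuring semiring $S$ such that:
\begin{enumerate}[(a)]
\item $\mu(X)=|X|$ when $X$ is finite;
\item $\mu(X\cup Y)=\mu(X)+\mu(Y)$ when $X$ and $Y$ are disjoint;
\item for each formula $\phi(\bar x;\bar y)$, the map
$\bar b\mapsto\mu(\phi(M^{|\bar x|};\bar b))$ takes finitely many values, each
on a $\emptyset$-definable set;
\item if all fibres of a definable map $\gamma\colon X\to Y$ have measure $s$,
then $\mu(X)=s\cdot\mu(Y)$.
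\end{enumerate}
It is \emph{ring-measurable} if $S$ can be taken to be the non-negative part of
an ordered commutative ring.
\end{definition}

Let $K$ be an ordered field extending $\mathbb{R}$. For $s,t\in K^{\geq0}$,
write $s\approx t$ if $s$ and $t$ are $\lambda$-close for every real
$\lambda>1$, and let $[s]$ be the class of $s$.

\begin{lemma}\label{semiring}
Both $K^{\geq0}$ and $K^{\geq0}/{\approx}$ are measuring semirings.
\end{lemma}

\begin{proof}
For $K^{\geq0}$ this is clear. As in Lemma~\ref{rules}, the relation $\approx$
is a congruence. Its classes are convex and $[0]=\{0\}$, so the quotient is an
ordered semiring. Suppose that $[x]<[y]$ and that $[y],[z]$ have equal
magnitude. Then $y>0$, and there are a real $\delta>0$ and $n\in\mathbb{N}$
with $y-x\geq\delta y$ and $z\leq ny$. Thus
\[
(y+z)-(x+z)\geq\frac{\delta}{n+1}(y+z),
\]
and so $[x+z]<[y+z]$.
\end{proof}

\subsection{Ultraproducts of m.a.c.s}

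\begin{theorem}\label{ultra}
Let $M=\prod_{i\in I}M_i/\U$ be an ultraproduct of members of $\C$. If $\C$ is
a m.a.c.\ then $M$ is generalised measurable. If $\C$ is a m.e.c.\ then $M$ is
ring-measurable, with values in an ordered field.
\end{theorem}

\begin{proof}
Let $K=\mathbb{R}^I/\U$. A definable set $X$ is an ultraproduct of finite sets
$X_i$, and we let $\|X\|\in K$ be given by the sequence $(|X_i|)_{i\in I}$. In
the asymptotic case put $S=K^{\geq0}/{\approx}$. In the exact case put
$S=K^{\geq0}$ and read $[s]$ as $s$. Define $\mu(X)=[\,\|X\|\,]$. By
{\L}o\'s's Theorem, $\mu$ is well defined and satisfies (a) and (b).

If $M$ is finite then (c) follows from (a). Otherwise, for every $Q$ we have
$|M_i|>Q$ for $\U$-almost all $i$. Suppose that $\theta(\bar y)$ defines a part
of the partition for $\#\phi$, and that $\#\phi\approx h$ on this part. If
$M\models\theta(\bar b)$, then $M_i\models\theta(\bar b_i)$ for almost all $i$,
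so $\mu(\phi(M^{|\bar x|};\bar b))$ is the class of $(h(M_i))_{i\in I}$. This
value depends only on the part, which gives (c).

For (d) we may assume $Y\neq\emptyset$. For almost all $i$, the map $\gamma$
comes from a map $X_i\to Y_i$, and we choose $a_i,a_i'\in Y_i$ with the
smallest and the largest fibre respectively. These sequences give $a,a'\in Y$
with
\[
\|\gamma^{-1}(a)\|\cdot\|Y\|\leq\|X\|\leq\|\gamma^{-1}(a')\|\cdot\|Y\|.
\]
Both ends have class $s\cdot\mu(Y)$, and therefore so does $\|X\|$.
\end{proof}

\begin{remark}
The hypothesis on $\C$ is used only for (c), and for a weak m.a.c.\ the same
argument gives (c) without its definability clause. The proof of (c) also shows
that one may replace $S$ by the subsemiring generated by the classes of the
measuring functions.
\end{remark}

\section{Further observations}\label{sec:further}

\subsection{Interpretations in weak classes}
Theorem~\ref{interp}(i) starts from a class with definable partitions, while
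Theorem~\ref{interp}(iii) allows no quotients. For exact classes, the formula
\eqref{key} lets us remove both restrictions at once, at the price of losing
control of the measuring functions. We compute the size of a quotient from the
sizes of fibre powers, a device used for maps with bounded fibres in
\cite{CDM}.

\begin{proposition}
A class $\D$ which is parameter-interpretable in a weak m.e.c.\ $\C$ is a weak
m.e.c.
\end{proposition}

\begin{proof}
A class is a weak m.e.c.\ exactly when, for each $\phi$, the number of values
taken by $\#\phi$ in a single structure is bounded. Indeed, given such a bound,
we may take as $j$th measuring function the $j$th smallest value, or $0$ if
there is none.

Let $\phi$, $\psi$ and $F$ be as in the proof of Theorem~\ref{interp}(i), and
suppose that $\#\psi$ takes at most $k$ values in each $M\in\C$. By
interpolation there are reals $c_1(M),\ldots,c_k(M)$ such that
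$t^\dagger=\sum_{j=1}^k c_j(M)t^j$ for each of these values $t$. Therefore
\[
F=\sum_{j=1}^k c_j\sum_{\bar u}(\#\psi)^j .
\]
The $j$th inner sum counts the tuples $\bar u\bar u_1'\ldots\bar u_j'$
satisfying $\bigwedge_{i\leq j}\psi(\bar u_i';\bar u\bar v\bar z)$, so it takes
boundedly many values in each $M$. The same is then true of $F$, and by
\eqref{key} of $\#\phi$.
\end{proof}

The corresponding statement for weak m.a.c.s is false.

\begin{example}
Let $M_n$ carry two equivalence relations, the first refining the second, whose
classes we call \emph{cells} and \emph{blocks}. There are $n$ blocks, and the
$k$th consists of $n$ \emph{large} cells of size $n^3$ and $kn$ \emph{small}
cells of size $n$.

We claim that $\{M_n:n\geq2\}$ is a weak m.a.c. By back-and-forth, each formula
is equivalent to a fixed quantifier-free formula in all sufficiently large
$M_n$. So it suffices to count the tuples $\bar a$ for which $\bar a\bar b$ has
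a given complete quantifier-free type, assuming there are any. Choose the
entries of $\bar a$ one at a time. Each block has $n^4$ points in large cells
and at most $n^3$ in small cells. Hence the tuples in which every cell not
meeting $\bar b$ is large number $(1+o(1))n^e$, and the others number
$O(n^{e-1})$. Here $e$ depends only on the type and on which entries of
$\bar b$ lie in large cells. This proves the claim.

The set of cells, with the relation of lying in the same block, is uniformly
interpretable in $M_n$. Its classes have sizes $2n,3n,\ldots,(n+1)n$, and among
these are unboundedly many with pairwise ratios at least $2$. In a sufficiently
large member of a weak m.a.c., two sizes arising from the same part of a
partition have ratio less than $2$. So the interpreted class is not a weak
m.a.c.
\end{example}

\end{document}
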